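\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,url,hyperref}

\title{GAP Measures Determine the Form of\\ Wave Function Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\HHH}{\mathbb{H}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vtau}{\boldsymbol{\tau}}
\newcommand{\GAP}{\mathrm{GAP}}
\newcommand{\G}{\mathrm{G}}
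\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\begin{document}
\maketitle

\begin{abstract}
GAP (or Scrooge) measures describe the distribution of the wave function in thermal equilibrium. Tumulka recently showed that a GAP distributed wave function remains GAP distributed, given the outcome, when it is collapsed by a linear operator with Born probabilities. We determine all stochastic evolutions with this property, assuming neither linearity, nor the Born rule, nor that the outcome fixes the final state. The property holds if and only if almost every outcome acts either as a linear or antilinear collapse with Born probabilities, or as a reset to a fixed GAP measure. In finite dimension, the evolution need only be measurable, and any other kind of outcome destroys the GAP form for almost every initial density matrix. In infinite dimension we assume continuity, which cannot be omitted. As consequences, we obtain the Born rule, a Wigner-type theorem, and an exact criterion for measurements whose outcome is only partly recorded.
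\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about the extent to which the thermal equilibrium distribution of wave functions dictates the law of collapse. The distribution in question is the GAP measure \cite{GLTZ06}, also called the Scrooge measure \cite{JRW94}; one such measure $\GAP_\rho$ is associated with each density matrix $\rho$. Our starting point is a theorem of Tumulka \cite{Tum26}. Suppose that an outcome $X$ is drawn with the Born distribution $\|L(x)\Psi\|^2\mu(dx)$, where the $L(x)$ are bounded linear operators, and that $\Psi$ is then replaced by
\be\label{linear}
\Psi'=\frac{L(X)\Psi}{\|L(X)\Psi\|}\,.
\ee
If $\Psi$ has distribution $\GAP_\rho$, then $\Psi'$, given $X$, has distribution $\GAP_{\rho'}$ with $\rho'\propto L(X)\rho L^\dagger(X)$.

We turn this sufficient condition into a necessary and sufficient one. The class of evolutions that we allow includes three kinds that lie outside of \eqref{linear}:
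\begin{itemize}
\item Collapses whose probabilities are not given by the Born rule.
\item Evolutions in which $\Psi'$ depends on $\Psi$ in an arbitrary nonlinear way, as it does for nonlinear Schr\"odinger equations \cite{Wei89}.
\item Evolutions in which $\Psi'$ is still random when $\Psi$ and $X$ are given. This happens with inefficient detectors, and in collapse theories \cite{GRW86,GPR90} when only part of the collapse history or the noise is known.
\end{itemize}
The answer is that the GAP form survives only in two cases. Either the outcome acts as in \eqref{linear} with the Born probabilities, where $L$ may also be antilinear, or it discards the initial state and prepares a fresh GAP distributed one. There is nothing in between: in finite dimension, a single randomly chosen $\rho$ almost surely exposes any other behavior.

Other converses of Tumulka's theorem and of the heredity property in \cite{GLTZ06} are known. They keep the quantum rules fixed and vary the family of measures. Agote and Roncaglia \cite{AR26} showed that, in finite dimension, $\rho\mapsto\GAP_\rho$ is the only assignment on invertible density matrices that is covariant under all invertible collapse operators. Wang, Gu, and Qiu \cite{WGQ26} characterized the family on separable Hilbert spaces by its density matrix, unitary covariance, and heredity. Here, we keep the measures fixed and vary the dynamics, which as far as we know has not been done before. It matters that many $\rho$ are involved, since a single GAP measure can be stationary for other processes \cite{BLV26,WTMZ26}.

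The closest mathematical precedents concern deterministic maps and Cauchy distributions. Letac showed that the Cauchy family on $\RRR$ is preserved by many maps besides the M\"obius transformations \cite{Let77}, while the conformal Cauchy family on $\RRR^n$, $n>1$, is rigid \cite{Let86}. Our proof borrows two further ideas. One is the argument by which Fuglede \cite{Fug78} and Ishihara \cite{Ish79} derived conformality for maps that preserve harmonic functions. The other is Davies' classification of positive linear maps that preserve pure states \cite[Sec.~2.3]{Dav76}. Linearity and preservation of pure states are hypotheses there; most of our work goes into deriving them.

The paper proceeds as follows. Section~\ref{sec:main} states two theorems and deduces them from a proposition about a single outcome. Section~\ref{sec:examples} applies them to the three kinds of evolutions above and discusses the hypotheses. Section~\ref{sec:proof} proves the proposition by means of hyperbolic geometry.

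\section{Main Result}
\label{sec:main}

The initial and final wave functions lie in separable complex Hilbert spaces $\Hilbert$ and $\Hilbert'$, with $\dim\Hilbert\geq2$. Since GAP measures are invariant under global phases, we work on the space $P(\Hilbert)$ of rays.\footnote{A model formulated for unit vectors yields one for rays by averaging over the initial phase, so our necessary conditions apply to it too. For \eqref{linear}, the conditional distribution of $\Psi'$ is phase invariant, so the two formulations are equivalent.} We write $[\phi]$ for the ray of $\phi\neq0$ and often represent a ray by a unit vector. A function $f$ on $P(\Hilbert)$ is extended to $\Hilbert$ by
\be
\hat f(\phi)=\|\phi\|^2 f([\phi])\,,\qquad \hat f(0)=0\,.
\ee
For a positive trace-class operator $S$, let $\G_S$ be the circularly symmetric complex Gaussian measure with mean 0 and covariance $S$. Define a finite measure $\Gamma_S$ on $P(\Hilbert)$ by
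\be\label{Gamma}
\Gamma_S(f):=\int \Gamma_S(d\psi)\,f(\psi)=\int_\Hilbert \G_S(d\phi)\,\hat f(\phi)\,.
\ee
For a density matrix $\rho$, $\Gamma_\rho$ is by definition $\GAP_\rho$ \cite{GLTZ06,Tum20}. We have $\Gamma_{tS}=t\Gamma_S$ for $t\geq0$ and $\int\Gamma_S(d\psi)\pr{\psi}=S$. The measure $\Gamma_S$ depends weakly continuously on $S$ in the trace norm.\footnote{With independent standard complex Gaussians $\eta_j$ and an orthonormal basis $e_j$, the vectors $\phi_S=\sum_j\eta_jS^{1/2}e_j$ have distribution $\G_S$ and satisfy $\EEE\|\phi_S-\phi_{S'}\|^2=\|S^{1/2}-S'^{1/2}\|_2^2\leq\|S-S'\|_1$ by the inequality of Powers and St\o rmer \cite{PS70}.} If $d=\dim\Hilbert<\infty$ and $S$ is invertible, then polar coordinates give
\be\label{density}
\Gamma_S(d\psi)=\frac{d}{\det S}\,\langle\psi|S^{-1}|\psi\rangle^{-d-1}\,u(d\psi)\,,
\ee
where $u$ is the uniform probability measure on $P(\Hilbert)$.

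A \emph{kernel} $k$ assigns measurably to each $\psi\in P(\Hilbert)$ a finite measure $k(\psi,\cdot)$ on $P(\Hilbert')$. We write $kf(\psi)=\int k(\psi,d\chi)f(\chi)$, call $w=k1$ the \emph{weight} of $k$, and define the measure $\Gamma_Sk$ by $(\Gamma_Sk)(f)=\Gamma_S(kf)$. A \emph{collapse model} consists of a $\sigma$-finite measure space $(\sX,\sF,\mu)$ and kernels $k_x$, jointly measurable in $(x,\psi)$, whose weights satisfy $\int\mu(dx)\,w_x(\psi)=1$ for all $\psi$. The outcome $X$ and the final wave function $\Psi'$ are chosen according to
\be\label{model}
\PPP(X\in dx,\Psi'\in d\chi\,|\,\Psi=\psi)=\mu(dx)\,k_x(\psi,d\chi)\,.
\ee
If $\Psi\sim\GAP_\rho$, then $X$ has distribution $\Gamma_\rho(w_x)\,\mu(dx)$, and
\be\label{conditional}
\PPP(\Psi'\in\cdot\,|\,X=x)=\frac{\Gamma_\rho k_x}{\Gamma_\rho(w_x)}\,.
\ee
We say that the model \emph{preserves GAP at $\rho$} if \eqref{conditional} is almost surely some GAP measure.

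Two kinds of kernels will be called \emph{standard}:
\begin{align}
\text{\emph{Born collapse:}}&\qquad k^L(\psi,\cdot)=\|L\psi\|^2\,\delta_{[L\psi]}\,,\label{born}\\
\text{\emph{reset:}}&\qquad k(\psi,\cdot)=w(\psi)\,\GAP_\sigma\,.\label{reset}
\end{align}
Here $L:\Hilbert\to\Hilbert'$ is bounded and either linear or antilinear, $\sigma$ is a fixed density matrix on $\Hilbert'$, and $w\geq0$ is arbitrary. A Born collapse with $L$ of rank at most 1 is also a reset. In both the linear and the antilinear case, $LSL^\dagger$ means $\int\G_S(d\phi)\pr{L\phi}$.

\begin{thm}\label{thm:1}
Let $\dim\Hilbert<\infty$, let any collapse model be given, and let $\Psi\sim\GAP_\rho$. Call an outcome $x$ standard if $k_x$ agrees $u$-almost everywhere with a standard kernel.
\begin{itemize}
\item[(a)] For every invertible $\rho$, almost surely on the event that $X$ is standard, the conditional distribution of $\Psi'$ given $X$ is $\GAP_{\rho'}$. Here $\rho'=L\rho L^\dagger/\tr[L\rho L^\dagger]$ for a Born collapse and $\rho'=\sigma$ for a reset.
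\item[(b)] For Lebesgue-almost every $\rho$, almost surely on the event that $X$ is not standard, this conditional distribution is not a GAP measure.
\end{itemize}
In particular, the model preserves GAP on a set of density matrices of positive Lebesgue measure if and only if $\mu$-almost every outcome is standard.
\end{thm}

A kernel is \emph{continuous} if $kf$ is continuous for every bounded continuous $f$. Born collapses are continuous, as $k^Lf(\psi)=\hat f(L\psi)$.

\begin{thm}\label{thm:2}
Let $\Hilbert$ have finite or infinite dimension. For a collapse model in which every $k_x$ is continuous, the following are equivalent.
\begin{itemize}
\item[(i)] The model preserves GAP on some nonempty set of density matrices that is open in the trace norm.
\item[(ii)] The model preserves GAP at every density matrix.
\item[(iii)] For $\mu$-almost every $x$, $k_x$ is a Born collapse or a reset.
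\end{itemize}
\end{thm}

The theorem of \cite{Tum26} is the implication (iii)$\Rightarrow$(ii) for linear Born collapses. The converse statements rest on the following fact, proved in Section~\ref{sec:proof}.

\begin{prop}\label{prop:1}
Let $\dim\Hilbert<\infty$, and let $k$ be a kernel with $u(w)<\infty$. Suppose that $\Gamma_\rho k$ is a nonnegative multiple of a GAP measure for all $\rho$ in a set of invertible density matrices of positive Lebesgue measure. Then $k$ agrees $u$-almost everywhere with a standard kernel.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
If $\phi\sim\G_S$, then $L\phi\sim\G_{LSL^\dagger}$. This is the mechanism used in \cite{Tum26}, and by circular symmetry it works for antilinear $L$ too. Hence, in any dimension,
\be\label{direct}
\Gamma_Sk^L=\Gamma_{LSL^\dagger}\,,\qquad\text{and}\qquad \Gamma_Sk=\Gamma_S(w)\,\GAP_\sigma\ \text{ for a reset.}
\ee
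By \eqref{density}, $u$-null sets do not matter for invertible $\rho$, so (a) follows.

Since $\int\mu(dx)\,u(w_x)=1$, we may discard the $x$ with $u(w_x)=\infty$. Put $T_x(\rho)=\int(\Gamma_\rho k_x)(d\chi)\pr{\chi}$. The measure $\Gamma_\rho k_x$ is a multiple of a GAP measure if and only if it equals $\Gamma_{T_x(\rho)}$. Equality can be tested on countably many bounded continuous functions, so
\be
\mathscr{G}=\bigl\{(\rho,x):\rho\text{ invertible},\ \Gamma_\rho k_x=\Gamma_{T_x(\rho)}\bigr\}
\ee
is measurable. Its section at $x$ has full measure if $x$ is standard, and measure zero otherwise by Proposition~\ref{prop:1}. By Tonelli's theorem, the set of standard $x$ is measurable, and for almost every $\rho$ we have $(\rho,x)\notin\mathscr{G}$ for $\mu$-almost every non-standard $x$. This is (b).

Finally, for non-standard $x$, $w_x$ does not vanish almost everywhere, so $\Gamma_\rho(w_x)>0$ for invertible $\rho$. Thus, if the non-standard outcomes have positive $\mu$-measure, they have positive probability, and the last sentence of the theorem follows.
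\end{proof}

For Theorem~\ref{thm:2} and the examples we need a familiar fact from linear algebra.

\begin{lem}\label{lem:prop}
Let each of $A$ and $L$ be linear or antilinear. If $A$ has rank at least 2 and $L\phi\in\CCC A\phi$ whenever $A\phi\neq0$, then $L=cA$ for some $c\in\CCC$.
\end{lem}

\begin{proof}
Write $L\phi=c(\phi)A\phi$ when $A\phi\neq0$. If $A\phi$ and $A\chi$ are linearly independent, additivity gives $c(\phi)=c(\phi+\chi)=c(\chi)$. If they are dependent, compare both with a third vector whose image is independent of them. So $c$ is constant. Every vector in $\ker A$ is a difference of two vectors outside of $\ker A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By \eqref{direct}, (iii) implies (ii), which implies (i). Assume (i). Choose increasing finite-dimensional subspaces $\Hilbert_n$ with dense union and projections $P_n$. Since $P_n\rho P_n/\tr[P_n\rho]\to\rho$ in the trace norm, we can assume that for each $n$, the open set in (i) contains a nonempty relatively open set of density matrices on $\Hilbert_n$. By Theorem~\ref{thm:1}, for $\mu$-almost every $x$ and every $n$, the kernel $k=k_x$ agrees with a standard kernel almost everywhere on $P(\Hilbert_n)$. As $k$ and its weight are continuous, they agree everywhere on $P(\Hilbert_n)$. Fix such an $x$.

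Suppose $k$ is a reset on every $\Hilbert_n$. Then either $w$ vanishes on all $\Hilbert_n$, or $\sigma$ is the same for all large $n$. By continuity, $k$ is a reset on $\Hilbert$.

Otherwise, for all large $n$ we have $k=k^{L_n}$ on $\Hilbert_n$, with $L_n$ of rank at least 2. By Lemma~\ref{lem:prop}, the restriction of $L_{n+1}$ to $\Hilbert_n$ is $L_n$ up to a constant phase. After adjusting phases, the $L_n$ define one linear or antilinear map $L$ on $\bigcup_n\Hilbert_n$, with $\|L\phi\|^2=\hat w(\phi)$. Being continuous away from 0, $\hat w$ is bounded on some ball. Hence $L$ is bounded and extends to $\Hilbert$, and $k=k^L$ by continuity.
\end{proof}

\section{Examples}
\label{sec:examples}

We now go through the kinds of evolutions listed in the introduction. In the first three items, $\dim\Hilbert<\infty$, GAP is assumed to be preserved on a set of positive measure, and conclusions hold for almost all $x$ and $\psi$.

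\begin{itemize}
\item {\bf Other probability rules.} Suppose that $\Psi'=[A(X)\Psi]$ with linear operators $A(x)$ of rank at least 2, while $X$ has an arbitrary distribution $p(x|\Psi)\,\mu(dx)$. The level sets of $\psi\mapsto[A(x)\psi]$ are null, so $k_x$ is not a reset unless $p(x|\cdot)=0$. Theorem~\ref{thm:1} and Lemma~\ref{lem:prop} give
\be
p(x|\psi)=|c(x)|^2\,\|A(x)\psi\|^2
\ee
with $c(x)$ independent of $\psi$. This is the Born rule for the operators $c(x)A(x)$.

\item {\bf Nonlinear collapses.} Suppose, more generally, that $\Psi'=\Lambda_X(\Psi)$ for measurable maps $\Lambda_x$. Then either $\Lambda_x$ is constant on the set where $p(x|\cdot)>0$, or $\Lambda_x(\psi)=[L(x)\psi]$ and $p(x|\psi)=\|L(x)\psi\|^2$ with $L(x)$ linear or antilinear.

\item {\bf Evolutions without outcome.} If $\sX$ is a single point, the model is a Markov kernel and $w=1$. It must then be induced by a linear or antilinear isometry, or else be independent of $\psi$. This is a theorem of Wigner type in which the evolution is not assumed to be deterministic, invertible, or continuous. In particular, a nonlinear Schr\"odinger evolution preserves GAP only if it acts on rays like a linear one.

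\item {\bf Partly recorded measurements.} Let $\Hilbert$ have any dimension. Consider a collapse of the form \eqref{linear} with outcome $(x,y)$, bounded linear operators $L(x,y)$, and measure $\mu(dx)\,\nu(dy)$, where only $x$ is recorded. Then
\be
k_xf(\psi)=\int\nu(dy)\,\hat f\bigl(L(x,y)\psi\bigr)\,.
\ee
Assume that $E(x)=\int\nu(dy)\,L^\dagger(x,y)L(x,y)$ is bounded, which is automatic if $x$ is discrete. The generalized dominated convergence theorem then shows that $k_x$ is continuous.

Suppose $k_x=k^L$ with $L$ of rank at least 2. For $\nu$-almost every $y$, we have $L(x,y)\psi\in\CCC L\psi$ on a countable dense set of $\psi$, and hence wherever $L\psi\neq0$. Lemma~\ref{lem:prop} gives $L(x,y)=c(y)L$, so $L$ is linear. Thus, by Theorem~\ref{thm:2}, GAP is preserved if and only if for almost every $x$, either almost all $L(x,y)$ are multiples of one operator, or
\be\label{replacement}
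k_x(\psi,\cdot)=\langle\psi|E(x)|\psi\rangle\,\GAP_{\sigma(x)}\,.
\ee
The second case can occur even with invertible operators. In finite dimension, take $L(x,y)=\sigma^{1/2}\,y\,E(x)^{1/2}$, where $y$ is a matrix of independent standard complex Gaussians.

\item {\bf GRW theory with finite resolution.} A GRW collapse centered at $\vy\in\RRR^3$ multiplies the wave function by a Gaussian centered at $\vy$ in the position of one particle \cite{GRW86}. Divide $\RRR^3$ into cells of positive volume, and record only the cell that contains $\vy$. Gaussians with different centers are not proportional. Also \eqref{replacement} fails, because wave functions with disjoint supports still have disjoint supports after the collapse. So however small the cells are, every nonempty open set of density matrices contains a $\rho$ at which GAP is not preserved. The result of \cite{Tum26} for GRW therefore depends on knowing the centers exactly.
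\end{itemize}

\begin{rem}
The exceptional null set in Theorem~\ref{thm:1}(b) cannot be omitted. Applying $e^{-iHt}$ for an unrecorded Gaussian random time $t$ preserves $\GAP_\rho$ whenever $\rho$ commutes with $H$, although this kernel is not standard unless $H$ is a multiple of $I$. So the Gibbs states of a single Hamiltonian are not enough. For a qubit, complex conjugation applied with probability $1/2$ preserves $\GAP_\rho$ for all real $\rho$, and these form a hypersurface.
\end{rem}

\begin{rem}
Continuity cannot be omitted from Theorem~\ref{thm:2}. In $\Hilbert=\ell^2$, let $V=\{\phi:\sum_nn^2|\phi_n|^2<\infty\}$. Let the evolution be the identity on $V$ and a fixed non-scalar unitary outside of $V$. Every Gaussian measure gives a Borel subspace measure 0 or 1 \cite[Sec.~2.5]{Bog98}, so GAP is preserved at every $\rho$. Diagonal $\rho$ with eigenvalues proportional to $n^{-4}$ and to $n^{-2}$ give $V$ measure 1 and 0, respectively. Both GAP measures have full support, so no single standard kernel agrees with the evolution almost everywhere for both.
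\end{rem}

\begin{rem}
Like \cite{Tum26}, we assume in \eqref{model} that the outcome has a density relative to a measure $\mu$ that does not depend on $\psi$. This always holds for countably many outcomes. We make no claim about models without such a $\mu$.
\end{rem}

\section{Proof of Proposition~\ref{prop:1}}
\label{sec:proof}

We first treat $\dim\Hilbert=\dim\Hilbert'=2$, then enlarge $\Hilbert$, and then enlarge $\Hilbert'$. Throughout, $d=\dim\Hilbert<\infty$, all kernels satisfy $u(w)<\infty$, and $\sC$ is the cone of positive definite operators on $\Hilbert$. For $\phi\in\Hilbert$ and $S\in\sC$, define
\be
\theta(\phi)=\|\phi\|^2\int k([\phi],d\chi)\,\pr{\chi}\,,\qquad T(S)=\int\G_S(d\phi)\,\theta(\phi)\,,
\ee
with $\theta(0)=0$. The values are positive trace-class operators, and $T(tS)=tT(S)$ for $t>0$. By this homogeneity, the hypothesis of Proposition~\ref{prop:1} says that
\be\label{hyp}
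\Gamma_Sk=\Gamma_{T(S)}
\ee
on a subset of $\sC$ of positive Lebesgue measure. We will use that a real-analytic function on $\sC$ that vanishes on a set of positive measure vanishes identically.

\begin{lem}\label{lem:complete}
For $h\in L^1(u)$, the function $S\mapsto\Gamma_S(h)$ is real-analytic on $\sC$. If it vanishes on a set of positive measure, then $h=0$ almost everywhere.
\end{lem}

\begin{proof}
The density \eqref{density} is analytic in $S$, locally uniformly in $S$ and uniformly in $\psi$. This gives the first claim. In the situation of the second, $\int u(d\psi)\,h(\psi)\langle\psi|A|\psi\rangle^{-d-1}=0$ for all $A\in\sC$. Differentiating at $A=I$ shows that $h$ is orthogonal to all polynomials in the entries of $\pr{\psi}$. These are dense in the continuous functions by the Stone--Weierstrass theorem.
\end{proof}

\begin{lem}\label{lem:qubit}
Let $\Hilbert=\Hilbert'=\CCC^2$, and let \eqref{hyp} hold on all of $\sC$. Then either $\theta(\phi)\in[0,\infty)\sigma$ almost everywhere for a fixed density matrix $\sigma$, or $\theta(\phi)=\pr{L\phi}$ almost everywhere for an invertible linear or antilinear $L$.
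\end{lem}

\begin{proof}
If some $T(S)$ is singular, then almost all $\theta(\phi)$ annihilate a common nonzero vector, and the first alternative holds. So assume that all $T(S)$ are invertible.

Expand Hermitian matrices in $I$ and the Pauli matrices, with coefficients $(y_0,\vy)$, so that the determinant is $y_0^2-|\vy|^2$. The set $\HHH=\{S\in\sC:\det S=1\}$, with the metric $g$ induced by $-\det$, is hyperbolic 3-space and has scalar curvature $-6$. Its isometries are the Lorentz transformations $S\mapsto LSL^\dagger$, where $L$ is linear or antilinear with determinant of modulus 1.

For $S\in\HHH$, the density \eqref{density} equals $2\ell_{\vn}(S)^{-3}$, where $\ell_{\vn}=y_0+\vn\cdot\vy$ and the unit vector $-\vn$ is the Bloch vector of $\psi$. On $\HHH$ we have $\Delta\ell_{\vn}=3\ell_{\vn}$ and $|\nabla\ell_{\vn}|^2=\ell_{\vn}^2$, so
\be
\Delta\ell_{\vn}^{-3}=-9\ell_{\vn}^{-3}+12\ell_{\vn}^{-3}=3\ell_{\vn}^{-3}\,.
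\ee
Hence $S\mapsto\Gamma_S(kf)$ is annihilated by $\Delta-3$ for every bounded $f$.

On $\HHH$, write $T=c\,\tau$ with $c=\sqrt{\det T}$ and $\tau:\HHH\to\HHH$; both are analytic. By \eqref{hyp}, $\Gamma_S(kf)$ is the integral of $f$ against the density $2c(S)\,\ell_{\vn}(\tau(S))^{-3}$. As $f$ is arbitrary and this density is smooth in $(S,\vn)$, we get
\be\label{eigen}
(\Delta-3)\bigl[c\,(\ell_{\vn}\circ\tau)^{-3}\bigr]=0\qquad\text{for every unit vector }\vn\,.
\ee

We evaluate \eqref{eigen} at an arbitrary point $S_0$. Lorentz transformations permute the $\ell_{\vn}$ up to positive factors, so we may use coordinates in the target in which $\tau=(\tau_0,\vtau)$ has $\tau(S_0)=(1,\boldsymbol{0})$. Let $J$ be the differential of $\tau$ at $S_0$, written in orthonormal bases, and let $\vv=\Delta\vtau(S_0)$. The Christoffel symbols of the coordinates $\vy$ vanish at $\vy=\boldsymbol{0}$, so $\vv$ is the tension field of $\tau$ (the trace of its covariant second derivative). Since $\tau_0=(1+|\vtau|^2)^{1/2}$, the function $q=\ell_{\vn}\circ\tau$ satisfies at $S_0$
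\be
q=1\,,\qquad\nabla q=J^T\vn\,,\qquad\Delta q=\tr JJ^T+\vn\cdot\vv\,.
\ee
So \eqref{eigen} reads
\be\label{pointwise}
\Delta c-3c+12c\,|J^T\vn|^2-3c\tr JJ^T-3\,\vn\cdot(2J\nabla c+c\,\vv)=0\,.
\ee
The part of \eqref{pointwise} that is even in $\vn$ shows that $|J^T\vn|$ is a number $\lambda\geq0$ independent of $\vn$. That is, $\tau^*g=\lambda^2g$. The even and odd parts now give, at every point,
\be\label{twoeqs}
\Delta c=3(1-\lambda^2)\,c\,,\qquad 2J\nabla c+c\,\vv=0\,.
\ee

If $\lambda$ vanishes identically, then $\tau$ is constant. Applying Lemma~\ref{lem:complete} to $\tr[B\theta]$ for Hermitian $B$ with $\tr[B\tau]=0$ yields the first alternative.

Otherwise, take a small connected open set on which $\lambda>0$ and $\tau$ is a diffeomorphism. We use two standard formulas for the conformal change from $g$ to $\lambda^2g$ \cite[Thm.~1.159]{Bes87}. First, the Levi-Civita connection changes by
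\be
(Y,Z)\mapsto(Y\ln\lambda)\,Z+(Z\ln\lambda)\,Y-g(Y,Z)\,\nabla\ln\lambda\,.
\ee
In dimension 3 its trace is $-\nabla\ln\lambda$, so $\vv=-J\nabla\ln\lambda$. By \eqref{twoeqs}, $\lambda^{1/2}$ is therefore a constant multiple of $c$. Second, the scalar curvatures $R$ of $g$ and $\tilde R$ of $\lambda^2g$ obey
\be
\tilde R\,\lambda^{5/2}=-8\Delta\lambda^{1/2}+R\,\lambda^{1/2}\,.
\ee
Here $R=\tilde R=-6$, because $\lambda^2g=\tau^*g$. Thus
\be\label{yamabe}
\Delta c=-\tfrac34(1-\lambda^2)\,c\,.
\ee
Comparing \eqref{yamabe} with \eqref{twoeqs} gives $\lambda=1$. So on our open set, $c$ is constant and $\tau$ is an isometry, which is the restriction of an isometry of $\HHH$. Absorbing $c$ into $L$, we get $T(S)=LSL^\dagger$ there, and then on all of $\sC$ by analyticity and homogeneity. Lemma~\ref{lem:complete}, applied to the entries of $\theta(\phi)-\pr{L\phi}$, yields the second alternative.
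\end{proof}

\begin{lem}\label{lem:input}
Let $\Hilbert'=\CCC^2$, and let \eqref{hyp} hold on a set of positive measure. Then either all $T(S)$ are multiples of one matrix, or $T$ extends to a linear map on the Hermitian operators with $\det T(\pr{\phi})=0$ for all $\phi$.
\end{lem}

\begin{proof}
As before, we may assume that all $T(S)$ are invertible. Then both sides of \eqref{hyp}, applied to a bounded function, are analytic in $S$. So \eqref{hyp} holds on all of $\sC$.

\emph{Step 1: A continuity estimate.} Let $a,b\sim\G_I$ be independent. For $h\in L^1(u)$, put
\be
\omega_h(\varepsilon)=\EEE\bigl|\hat h(a+\sqrt\varepsilon\,b)-\hat h(a)\bigr|\,.
\ee
Then
\be\label{omega}
\omega_h(\varepsilon)\leq(2+\varepsilon)\,\Gamma_I(|h|)\,,\qquad\lim_{\varepsilon\to0}\omega_h(\varepsilon)=0\,.
\ee
The bound holds because $a+\sqrt\varepsilon\,b\sim\G_{(1+\varepsilon)I}$. The limit holds for continuous $h$ by dominated convergence, and the bound extends it to all of $L^1(u)$.

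\emph{Step 2: Restriction to almost every plane.} For a linear map $F:\CCC^2\to\Hilbert$, define a kernel $k_F$ on $P(\CCC^2)$ by $k_Ff(z)=\widehat{kf}(Fz)$. Its $\theta$-function is $z\mapsto\theta(Fz)$. Let the two columns of $F$ be independent with distribution $\G_I$, so that $Fz\sim\G_{\|z\|^2I}$ for fixed $z$. In particular, the weight of $k_F$ is integrable for almost every $F$. We claim that almost every $k_F$ satisfies the hypothesis of Lemma~\ref{lem:qubit}.

Fix a positive definite $2\times2$ matrix $Q$ and a continuous $f$. Let $z\sim\G_Q$, $\eta\sim\G_I$, and $F$ be independent. Given $F$, the vector $Fz+\sqrt\varepsilon\,\eta$ has distribution $\G_{FQF^\dagger+\varepsilon I}$. By \eqref{hyp}, and by conditioning on $z$,
\begin{align}
\EEE\bigl|\Gamma_{T(FQF^\dagger+\varepsilon I)}(f)-\Gamma_Q(k_Ff)\bigr|
&\leq\EEE\bigl|\widehat{kf}(Fz+\sqrt\varepsilon\,\eta)-\widehat{kf}(Fz)\bigr|\nonumber\\
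&=\EEE\Bigl[\|z\|^2\,\omega_{kf}\bigl(\varepsilon/\|z\|^2\bigr)\Bigr]\,.
\end{align}
This tends to 0 as $\varepsilon\to0$, by \eqref{omega} and dominated convergence.

Let $Q$ and $f$ range over countable dense sets, and include the entries of $\pr{\chi}$ among the $f$. Along a suitable sequence $\varepsilon\to0$, the convergence holds for almost every $F$ and all these $Q$ and $f$. Then $T(FQF^\dagger+\varepsilon I)$ converges to $T_F(Q):=\int\G_Q(dz)\,\theta(Fz)$. By continuity of $\Gamma$, we obtain $\Gamma_Qk_F=\Gamma_{T_F(Q)}$. Both sides are continuous in $Q$, which proves the claim.

\emph{Step 3: Consequences for pairs of vectors.} Let $D$ be the set of $(a,b)\in\Hilbert^2$ for which $\theta(a)$ and $\theta(b)$ are linearly dependent. For each fixed $t>0$, almost every $(a,b)$ has the following two properties:
\begin{itemize}
\item[(A)] $(a,b)\in D$ if and only if $(a,a+tb)\in D$.
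\item[(B)] If $(a,b)\notin D$, then $\det\theta(a)=0$ and $\theta(a+b)+\theta(a-b)=2\theta(a)+2\theta(b)$.
\end{itemize}
Indeed, by Step 2 and Lemma~\ref{lem:qubit}, for almost every $F$ they hold at $(a,b)=(Fy,Fz)$ for almost all $y,z\in\CCC^2$. In the first alternative of that lemma, both pairs in (A) lie in $D$. In the second, neither does, and $\theta(Fz)=\pr{L_Fz}$ gives (B). By Fubini's theorem, we can fix linearly independent $y,z$ for which the properties hold for almost every $F$. Since $F\mapsto(Fy,Fz)$ is a linear bijection onto $\Hilbert^2$, the assertion follows.

\emph{Step 4: The alternative does not depend on the plane.} Let $K\subseteq\Hilbert\setminus\{0\}$ be measurable and invariant under nonzero scalars, and let $D'$ be either $D$ or its complement. We claim:
\be\label{spread}
\text{if $D'$ contains almost all of $K\times K$, it contains almost all of $K\times\Hilbert$.}
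\ee
By (A), almost every $(a,b)\in(K\times\Hilbert)\setminus D'$ has $a+tb\notin K$. With $h$ the indicator function of the rays in $K$, it follows that
\be
\EEE\bigl[\|a\|^2\,1_{(K\times\Hilbert)\setminus D'}(a,b)\bigr]\leq\omega_h(t^2)\,.
\ee
Letting $t\to0$ proves \eqref{spread}.

Suppose first that $K=\{\phi:\theta(\phi)\in(0,\infty)\sigma\}$ has positive measure for some density matrix $\sigma$. Then \eqref{spread} with $D'=D$ shows that almost all $\theta(b)$ are multiples of $\sigma$. Hence so are all $T(S)$.

If there is no such $\sigma$, take $K=\{\phi:\theta(\phi)\neq0\}$, which has positive measure because $T\neq0$. By Fubini's theorem, $D\cap(K\times K)$ is null. By \eqref{spread}, so is $D\cap(K\times\Hilbert)$. But $K\times(\Hilbert\setminus K)\subseteq D$, so $K$ has full measure and $D$ is null. Thus the conclusions in (B) hold almost everywhere. For independent $a\sim\G_S$ and $b\sim\G_{S'}$, both $a+b$ and $a-b$ have distribution $\G_{S+S'}$, so averaging (B) gives
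\be
T(S+S')=T(S)+T(S')\qquad\text{for }S,S'\in\sC\,.
\ee
Being additive and homogeneous on $\sC$, $T$ extends to a linear map. The functions $\theta(\phi)$ and $T(\pr{\phi})$ have the same average under every $\G_S$, so they agree almost everywhere by Lemma~\ref{lem:complete}. By (B) and continuity, $\det T(\pr{\phi})=0$ for all $\phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
It suffices to find a standard kernel $k_0$ with $\Gamma_Sk_0=\Gamma_{T(S)}$ for all $S\in\sC$. For then \eqref{hyp} and Lemma~\ref{lem:complete}, applied to $kf-k_0f$ for a countable measure-determining family of bounded $f$, give $k=k_0$ almost everywhere.

If all $T(S)$ are multiples of one density matrix $\sigma$, then $T(S)=\Gamma_S(w)\,\sigma$, and $k_0=w\,\GAP_\sigma$ will do. So assume that $T(S_1)$ and $T(S_2)$ are linearly independent for some $S_1,S_2\in\sC$. Then the set $U$ of pairs $(e_1,e_2)$ of vectors in $\Hilbert'$ with
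\be\label{independent}
\det\bigl(\langle e_j|T(S_i)|e_j\rangle\bigr)_{i,j=1,2}\neq0
\ee
is open and nonempty. For such a pair, define $N:\Hilbert'\to\CCC^2$ by $N\chi=(\langle e_1|\chi\rangle,\langle e_2|\chi\rangle)$, and let $k$ be followed by the Born collapse $k^N$. By \eqref{direct}, the composite kernel satisfies \eqref{hyp} on a set of positive measure, with $T$ replaced by $NTN^\dagger$. By \eqref{independent}, the second alternative of Lemma~\ref{lem:input} applies to it.

In particular, $\langle e_1|T(S+S')-T(S)-T(S')|e_1\rangle=0$ on an open set of $e_1$. So $T$ is additive and extends to a linear map. Put $\Theta(\phi)=T(\pr{\phi})$, which is positive as the limit of $T(\pr{\phi}+\varepsilon I)$, and write $\Theta_{e'e}(\phi)=\langle e'|\Theta(\phi)|e\rangle$. Lemma~\ref{lem:input} gives
\be\label{rankone}
\Theta_{ee}\,\Theta_{e'e'}=\Theta_{e'e}\,\overline{\Theta_{e'e}}
\ee
for $(e,e')\in U$. This identity is polynomial along every real line in $\Hilbert'\times\Hilbert'$, so it holds for all $e,e'$. Thus $\Theta(\phi)$ has rank at most 1.

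What remains is the case of Davies' theorem \cite[Sec.~2.3]{Dav76} that we need, and we include a proof. Regard each $\Theta_{e'e}$ as a polynomial of bidegree $(1,1)$ in the variables $\phi$ and $\bar\phi$, and use unique factorization. Fix $(e,e_2)\in U$. By \eqref{independent}, $\Theta_{ee}$ and $\Theta_{e_2e_2}$ are linearly independent. If the real polynomial $\Theta_{ee}$ were irreducible, then by \eqref{rankone} it would divide $\Theta_{e_2e}$. Then $\Theta_{e_2e}$, and with it $\Theta_{e_2e_2}$, would be a constant multiple of $\Theta_{ee}$, which is impossible. So $\Theta_{ee}$ is a product of a linear and an antilinear form. As it is nonnegative, $\Theta_{ee}=|\alpha|^2$ for a linear form $\alpha\neq0$.

By \eqref{rankone}, for every $e'$, either $\alpha$ or $\bar\alpha$ divides $\Theta_{e'e}$. The two conditions define two subspaces whose union is $\Hilbert'$, so one of them is all of $\Hilbert'$. The vectors $\Theta(\phi)e$ span a finite-dimensional space, and taking components in it gives
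\be
\Theta(\phi)e=\overline{\alpha(\phi)}\,L\phi\ \text{ with $L$ linear,}\quad\text{or}\quad\Theta(\phi)e=\alpha(\phi)\,L\phi\ \text{ with $L$ antilinear.}
\ee
Since $\Theta(\phi)$ is positive of rank at most 1, we have
\be
\Theta(\phi)=\frac{\pr{\Theta(\phi)e}}{\Theta_{ee}(\phi)}=\pr{L\phi}
\ee
wherever $\alpha(\phi)\neq0$, and $\Theta(\phi)=\pr{L\phi}$ everywhere by continuity. Averaging over $\G_S$ gives $T(S)=LSL^\dagger$. By \eqref{direct}, $k_0=k^L$ has the required property.
\end{proof}

\end{document}
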